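\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amssymb, amsthm, enumitem, hyperref}

\DeclareMathOperator{\Perm}{Perm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bG}{\overline{G}}
\newcommand{\cj}[2]{{}^{#1}\mkern-1mu #2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Powers of endomorphisms and skew braces]
{From powers of endomorphisms to skew braces,\\ regular subgroups, and Hopf--Galois structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T25, 20E10, 20B05, 12F10}
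\keywords{endomorphisms, skew braces, regular subgroups, $n$-abelian groups, Hopf--Galois structures}

\begin{abstract}
An endomorphism $\psi$ of a group $G$ and an integer $n$ define the operation $g\circ_n h=g\,\psi(g)^n\,h\,\psi(g)^{-n}$. Extending a construction of Koch, Caranti and Stefanello found out when it yields a skew brace, or a bi-skew brace, for $n=\pm1$.

We solve both problems for all integers $n$ and all groups. The endomorphisms yielding skew braces are built from four basic types, in the manner of Alperin's classification of $n$-abelian groups. We also determine exactly which sets of integers arise as the set of $n$ for which a given $\psi$ yields a skew brace, and when $(G,\circ_m,\circ_n)$ is a skew brace.
\end{abstract}

\maketitle

\section{Introduction}

A skew brace gives at once a regular subgroup of a holomorph, a set-theoretic solution of the Yang--Baxter equation and, if it is finite, a Hopf--Galois structure. It is therefore useful to be able to build skew braces from simple group-theoretic data.

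Childs~\cite{Childs} did so starting from a fixed point free endomorphism with abelian image, and Koch~\cite{Koch} showed that fixed points may be allowed. Let $G=(G,\cdot)$ be a group, with left regular representation $\lambda\colon G\to\Perm(G)$. For an endomorphism $\psi$ of $G$ and $n\in\Z$, put
\begin{equation*}
 g\circ_n h=g\,\psi(g)^n\,h\,\psi(g)^{-n},\qquad
 N_n=\{\,h\mapsto g\circ_n h : g\in G\,\}\subseteq\Perm(G).
\end{equation*}
Koch's operation is $\circ_{-1}$. Write $[g,\psi]=g\,\psi(g)^{-1}$, and let $[G,\psi]$ be the subgroup generated by these elements. Caranti and Stefanello proved in~\cite[Theorems 1.1 and 1.2]{CS} that
\begin{itemize}
\item $(G,\cdot,\circ_{-1})$ is a skew brace if and only if $\psi([[G,\psi],G])\le Z(G)$, and it is then a bi-skew brace;
\item $(G,\cdot,\circ_{1})$ is a skew brace if and only if $\psi([\psi(G),G])\le Z(G)$, and a bi-skew brace if and only if $\psi([G,G])\le Z(G)$.
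\end{itemize}

For other values of $n$ we are aware of two results. The first comes from the later constructions of brace blocks (\cite{CS2, Koch2}; see also~\cite{BNY, ST}): \emph{if} $\psi([G,G])\le Z(G)$, then $(G,\circ_m,\circ_n)$ is a skew brace for all $m,n$. The second concerns $\psi=\mathrm{id}$: Bardakov and Gubarev~\cite[Section 5]{BG} noted that $g\mapsto g^n$ is a Rota--Baxter operator precisely when $G$ is $(n+1)$-abelian. (A group is \emph{$k$-abelian} if it satisfies $(xy)^k=x^ky^k$.)

Our goal is to give necessary and sufficient conditions with no assumption on $n$, $G$ or $\psi$. We call \emph{pair} a group together with an endomorphism, always denoted by $\psi$. A \emph{section} of a pair is a pair isomorphic to $A/B$, where $B\trianglelefteq A$ are $\psi$-invariant subgroups. To $(G,\psi)$ we attach the pair
\begin{equation*}
 \bG=G/M,\qquad M=\{\,g\in G:\psi^k(g)\in Z(G)\text{ for all }k\ge1\,\}.
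\end{equation*}
Note that $M$ is the largest $\psi$-invariant subgroup with $\psi(M)\le Z(G)$. Given $n$, we consider four classes of pairs $X$.
\begin{itemize}
\item[$\cB_0$:] $x^n=1$ for all $x\in X$.
\item[$\cB_+$:] $x^{n-1}=1$ for all $x\in X$, and $[\psi(X),X]=1$.
\item[$\cB_-$:] $x^{n+1}=1$ for all $x\in X$, and $[[X,\psi],X]=1$.
\item[$\cB_2$:] $[[X,X],X]=1$, and $[x,y]^{n(n-1)/2}=[\psi(x),y]^{n^2}$ for all $x,y\in X$.
\end{itemize}

\begin{theorem}\label{thm:A}
Let $\psi$ be an endomorphism of a group $G$, and let $n\in\Z$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $N_n$ is a subgroup of $\Perm(G)$;
\item $N_n$ is a regular subgroup of $\Perm(G)$ normalising $\lambda(G)$;
\item $(G,\cdot,\circ_n)$ is a skew brace;
\item $\bG$ is a section of a direct product $X_0\times X_+\times X_-\times X_2$, with $X_i\in\cB_i$.
\end{enumerate}
\end{theorem}

For $n=\pm1$ the class $\cB_\pm$ contains the other three, and (d) is the condition of~\cite{CS}. The model for the statement is Alperin's theorem~\cite{Alperin}, by which the $n$-abelian groups are the sections of direct products of an abelian group and of groups of exponents dividing $n$ and $n-1$. In Corollary~\ref{cor:explicit} we turn (d) into explicit conditions in two broad situations, one of which covers all finite groups of odd order.

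Next we fix $\psi$ and let $n$ vary. Put
\begin{equation*}
 E=\{\,n\in\Z:(G,\cdot,\circ_n)\text{ is a skew brace}\,\},\qquad T=\psi(G)Z(G)/Z(G).
\end{equation*}
The integers $k$ such that $x\mapsto x^k$ is a homomorphism $T\to Z(T)$ form a subgroup $q\Z$ of $\Z$, with $q\ge0$. We call $q$ the \emph{period} of $\psi$. The hypothesis $\psi([G,G])\le Z(G)$ is the case $q=1$. For coprime integers $d\ge3$ and $r$, we say that $(d,r)$ is \emph{admissible} if at least one of the following holds:
\begin{itemize}
\item $d$ is a prime power;
\item there is $e=\pm1$ such that $r\equiv e\pmod p$ for all primes $p\mid d$;
\item $d$ is even, and $r^2\equiv1\pmod p$ for all primes $p\mid d$.
\end{itemize}

\begin{theorem}\label{thm:B}
Let $\psi$ be an endomorphism of a group $G$, of period $q$.
\begin{enumerate}
\item If $q=0$, then $E=\{0,r\}$ for some integer $r$, possibly zero.
\item If $q>0$, then there are a factorisation $q=q_0q_1\cdots q_s$ into pairwise coprime positive integers, with $s\ge0$ and $q_0\ne2$, and integers $r_1,\dots,r_s$, such that each $(q_i,r_i)$ is admissible and
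\begin{equation*}
 E=\{\,n\in q_0\Z: n\equiv0\text{ or }n\equiv r_i \pmod{q_i},\text{ for each }i=1,\dots,s\,\}.
\end{equation*}
\end{enumerate}
Conversely, each of these sets is the set $E$ of some $(G,\psi)$, with $G$ finite in case~(2).
\end{theorem}

This is the analogue of Levi's description of the set of $n$ for which a group is $n$-abelian (\cite{Levi}; see also~\cite{Kappe}), in which only the residues $0$ and $1$ appear. The period also governs the bi-skew property. We write $G^n$ for the subgroup generated by the $n$-th powers.

\begin{theorem}\label{thm:C}
Let $\psi$ be an endomorphism of a group $G$, of period $q$, and let $m,n\in\Z$.
\begin{enumerate}
\item $(G,\circ_m,\circ_n)$ is a skew brace if and only if $m,n\in E$ and
\begin{equation*}
 q\mid m(m+1)(m-n).
\end{equation*}
\item The following are equivalent:
\begin{enumerate}
\item $N_n$ is a regular subgroup of $\Perm(G)$, and $N_n$ and $\lambda(G)$ normalise each other;
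\item $(G,\cdot,\circ_n)$ is a bi-skew brace;
\item $T$ is $(n+1)$-abelian, and $\psi([[G,\psi],G^n])\le Z(G)$;
\item $n\in E$ and $q\mid n(n+1)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The last condition explains the asymmetry between the two theorems of~\cite{CS}: the divisibility is automatic for $n=-1$, while for $n=1$ it says that $T$ is abelian.

Section~\ref{sec:prel} collects what we need about skew braces and varieties. We prove Theorem~\ref{thm:A} in Section~\ref{sec:A}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:BC}, except for the converse in Theorem~\ref{thm:B}, which is supplied by the examples of Section~\ref{sec:ex}. Section~\ref{sec:app} records the consequences for the Yang--Baxter equation and for Hopf--Galois structures.

\section{Preliminaries}\label{sec:prel}

We write $\cj{x}{y}=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, and $\iota(x)$ for the map $y\mapsto\cj{x}{y}$. For a group $X$ we put $X'=[X,X]$ and $\gamma_3(X)=[X',X]$, and $Z_2(X)$ is the second centre. For every $n\in\Z$ we set $\binom n2=n(n-1)/2$.

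\subsection{Skew braces}
A \emph{skew brace} $(G,\cdot,\circ)$ consists of two group operations on a set, such that $g\circ(hk)=(g\circ h)g^{-1}(g\circ k)$ identically. It is a \emph{bi-skew brace} if $(G,\circ,\cdot)$ is a skew brace too. We use the following form of the correspondence of~\cite[Section 4]{GV}.

\begin{proposition}\label{prop:GV}
Let $\cdot$ and $\circ$ be group operations on $G$ with the same identity. Then $(G,\cdot,\circ)$ is a skew brace if and only if the group of left translations of $(G,\circ)$ normalises that of $(G,\cdot)$.
\end{proposition}

\subsection{Varieties of pairs}
Morphisms of pairs are homomorphisms commuting with $\psi$. The free pair on a set $S$ is the free group on the symbols $\psi^k(s)$, for $s\in S$ and $k\ge0$. Laws may involve $\psi$, and a \emph{variety} is a class of pairs defined by laws. We use the standard facts of universal algebra~\cite[Chapter II]{BS}. In particular, every member of a variety is a quotient of a free pair of that variety. The join $\mathcal V_1\vee\dots\vee\mathcal V_k$ of varieties is defined by their common laws. Its free pairs embed in direct products of free pairs of the $\mathcal V_i$, so it consists of the sections of the products $X_1\times\dots\times X_k$ with $X_i\in\mathcal V_i$. If $X$ is free in a variety containing all abelian pairs, then $X/X'$ is a free abelian group.

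The set of values of a word $w$ in $G$ is $\psi$-invariant. Therefore
\begin{equation}\label{eq:transfer}
 \text{$\bG$ satisfies the law $w=1$}\iff\text{$\psi$ maps all values of $w$ in $G$ into $Z(G)$.}
\end{equation}
In particular, $\bG$ and $T$ satisfy the same laws not involving $\psi$.

\begin{lemma}\label{lem:realise}
Every pair $H$ is isomorphic to $\bG$ for some pair $G$, which can be taken finite if $H$ is finite.
\end{lemma}

\begin{proof}
Embed $H$ in a symmetric group $Y$ with trivial centre, finite if $H$ is. On $G=H\times Y$ define $\psi(h,y)=(\psi(h),h)$. Then $M=1\times Y$.
\end{proof}

The argument for the next lemma goes back to~\cite{Alperin}.

\begin{lemma}\label{lem:central}
Let $H$ be a pair, and let $k\ne0$ be such that $x\mapsto x^k$ is a homomorphism $H\to Z(H)$. Then the variety generated by $H$ and the abelian pairs is also generated by the abelian pairs and a pair $H^*$ of exponent dividing $k$.
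\end{lemma}

\begin{proof}
Let $X$ be free of countably infinite rank in this variety. Then $x\mapsto x^k$ is a homomorphism $X\to Z(X)$, so it is trivial on $X'$. If $x^k\in X'$, then $x\in X'$, as $X/X'$ is torsion-free, and so $x^k=1$. Hence $X$ embeds in $X/X'\times X/X^k$, and we take $H^*=X/X^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{Reduction to a law}
Let $\cS_n$ be the variety of pairs defined by
\begin{equation}\label{eq:S}
 (xy)^n=x^n\,\psi(x)^{-n}\,y^n\,\psi(x)^n.
\end{equation}

\begin{lemma}\label{lem:law}
Each of conditions (a), (b), (c) of Theorem~\ref{thm:A} is equivalent to the associativity of $\circ_n$, and to $\bG\in\cS_n$.
\end{lemma}

\begin{proof}
The elements of $N_n$ are the maps $\nu_n(g)=\lambda(g)\iota(\psi(g)^n)$. They normalise $\lambda(G)$, and $\nu_n(g)$ is the only one taking $1$ to $g$. The product
\begin{equation*}
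 \nu_n(g)\nu_n(h)=\lambda(g\circ_nh)\,\iota(\psi(g^nh^n))
\end{equation*}
thus lies in $N_n$ if and only if it equals $\nu_n(g\circ_nh)$, that is, if and only if $\psi((g\circ_nh)^{-n}g^nh^n)\in Z(G)$. By~\eqref{eq:transfer}, closure of $N_n$ under products, associativity of $\circ_n$, and the law $(x\circ_ny)^n=x^ny^n$ in $\bG$ are all equivalent. Replacing $y$ with $\psi(x)^{-n}y\psi(x)^n$ turns this law into~\eqref{eq:S}.

If these conditions hold, then $N_n$ also contains inverses: given $g$ there is $h$ with $g\circ_nh=1$, and then $\nu_n(g)\nu_n(h)=\nu_n(1)=\mathrm{id}$. Now apply Proposition~\ref{prop:GV}.
\end{proof}

Suppose that $x,y$ are elements of a pair such that $[x,y]$ and $[\psi(x),y]$ are central. The two sides of~\eqref{eq:S} are then $x^ny^n[x,y]^{-\binom n2}$ and $x^ny^n[\psi(x),y]^{-n^2}$. So for such elements~\eqref{eq:S} is equivalent to
\begin{equation}\label{eq:two}
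 [x,y]^{\binom n2}=[\psi(x),y]^{n^2}.
\end{equation}
In exponent dividing $n$ the law~\eqref{eq:S} is trivial. In exponent dividing $n-1$ it says that $\psi(x)$ is central, and in exponent dividing $n+1$ that $\iota(x)=\iota(\psi(x))$. We have proved the following.

\begin{lemma}\label{lem:basic}
The classes $\cB_0$, $\cB_+$, $\cB_-$, $\cB_2$ consist of the members of $\cS_n$ having, respectively, exponent dividing $n$, $n-1$, $n+1$, and nilpotence class at most two.
\end{lemma}

Hence $\cJ_n=\cB_0\vee\cB_+\vee\cB_-\vee\cB_2$ is contained in $\cS_n$, and Theorem~\ref{thm:A} amounts to the reverse inclusion. The following pairs will be used in its proof.

\begin{example}\label{ex:U}
For a commutative ring $R$ and $\tau\in R$, let $U(R,\tau)$ be the set $R^3$ with
\begin{equation*}
 (a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab'),\qquad\psi(a,b,c)=(\tau a,\tau b,\tau^2c).
\end{equation*}
By~\eqref{eq:two}, this pair lies in $\cS_n$ if and only if $\binom n2=n^2\tau$ in $R$.
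\end{example}

\subsection{The power map}
Put $\sigma_+(x)=\psi(x)$ and $\sigma_-(x)=x\psi(x)^{-1}$. In subscripts we identify $e=\pm1$ with its sign.

\begin{lemma}\label{lem:structure}
Let $H\in\cS_n$. Put $P=\{x^n:x\in H\}$, $\Omega=\{x\in H:x^n=1\}$, and $C=C_H(P)$.
\begin{enumerate}
\item $P$ and $\Omega$ are normal subgroups, and $x^n=y^n$ if and only if $x\Omega=y\Omega$. Moreover $C=\{c:c\Omega\in Z(H/\Omega)\}=\{c:c^n\in Z(H)\}$.
\item $(cy)^n=c^ny^n$ for all $c\in C$ and $y\in H$.
\item $H=PC$, $P\cap C\le Z(H)$, and $\psi(C)\le C$. The $n$-th power map of $Q=H/C$ is bijective.
\item The sets $\sigma_+(Q)$ and $\sigma_-(Q)$ are $\psi$-invariant subgroups which centralise each other, and their product is $Q$. In $Q$ we have $\sigma_-(x)^n=x\psi(x)^n$.
\item For $e=\pm1$, $m=en$, and $x,y\in H$,
\begin{equation*}
 \sigma_e(x)^{2m}\equiv x^{m-1}\pmod C,\qquad (xy)^m=x^m\sigma_e(x)^{-m}y^m\sigma_e(x)^m.
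\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{eq:S}, $P$ and $\Omega$ are closed under products, and $(xz)^n=x^n$ if and only if $z\in\Omega$. Both sets are closed under inversion and conjugation. Each of the equalities $(\cj{c}{y})^n=y^n$ and $(\cj{y}{c})^n=c^n$ thus says that $c$ and $y$ commute modulo $\Omega$, whence the descriptions of $C$.

(2) As $c^n$ is central, \eqref{eq:S} gives $(yc)^n=y^nc^n$. Conjugate by $c$.

(3) The group $Q$ acts faithfully on $P$ by conjugation. Write $\bar x=xC$ and $\beta(x)=\psi(x)^{-n}C$, so that
\begin{equation}\label{eq:cocycle}
 (xy)^n=x^n\cdot\cj{\beta(x)}{(y^n)}.
\end{equation}
Expanding $(xyz)^n$ in two ways shows that $\beta\colon H\to Q$ is a homomorphism. Conjugating~\eqref{eq:cocycle} by $w$ shows that $\beta(wxw^{-1})=\bar w\beta(x)\bar w^{-1}$. Therefore $\delta(w)=\beta(w)^{-1}\bar w$ centralises $\beta(H)$, and $\delta$ is a homomorphism too, since $\delta(xy)=\beta(y)^{-1}\delta(x)\bar y=\delta(x)\delta(y)$. Note that $\bar x=\beta(x)\delta(x)$ commutes with $\beta(x)$.

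Taking $y=x$ in~\eqref{eq:cocycle}, we see that $\beta(x)$ fixes $x^n$. Inverting the formula for $(xy^{-1})^n$, we get $(yx^{-1})^n=\cj{\beta(x)}{(y^n)}\,x^{-n}$. Hence
\begin{equation*}
 \cj{x}{(y^n)}=(x\cdot yx^{-1})^n=x^n\cdot\cj{\beta(x)^2}{(y^n)}\cdot x^{-n},
\end{equation*}
that is,
\begin{equation}\label{eq:square}
 \beta(x)^2=\bar x^{\,1-n}.
\end{equation}
So $x\equiv x^n\psi(x)^{-2n}\pmod C$, which gives $H=PC$, and then $P\cap C\le Z(H)$.

In particular the $n$-th power map of $Q$ is onto. If $(xz)^n\equiv x^n\pmod C$, then $z^n\in P\cap C\le Z(H)$ by~\eqref{eq:S}, so $z\in C$ by (1). Thus this map is injective. If $c\in C$, comparing (2) with~\eqref{eq:cocycle} gives $\beta(c)=1$, and so $\psi(c)\in C$ by injectivity.

(4) We can now regard $\psi$, $\beta$, $\delta$ as endomorphisms of $Q$. An element $x\in Q$ commutes with $\beta(x)=\psi(x)^{-n}$, hence with $\psi(x)$, as $n$-th roots are unique. Using~\eqref{eq:square}, we find
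\begin{equation*}
 \beta(x)=\sigma_+(x)^{-n}=\sigma_+(x^{-n}),\qquad
 x\psi(x)^n=\delta(x)=x^n\beta(x)=\sigma_-(x)^n=\sigma_-(x^n).
\end{equation*}
Thus $\sigma_+(Q)=\beta(Q)$ and $\sigma_-(Q)=\delta(Q)$, and (4) follows, as $\psi$ commutes with $\sigma_\pm$.

(5) The congruences read $\beta(x)^{-2}=\bar x^{\,n-1}$ and $\delta(x)^{-2}=\bar x^{\,-n-1}$, and follow from~\eqref{eq:square}. For $e=1$ the equality is~\eqref{eq:S}. For $e=-1$, invert~\eqref{eq:cocycle} to get
\begin{equation*}
 (xy)^{-n}=\cj{\beta(x)}{(y^{-n})}\,x^{-n}=x^{-n}\cdot\cj{\delta(x)}{(y^{-n})}.\qedhere
\end{equation*}
\end{proof}

\subsection{Separating the part of class two}

\begin{lemma}\label{lem:separate}
Let $|n|\ge2$, $e=\pm1$, and $m=en$. Let $X\in\cS_n$ be such that
\begin{equation}\label{eq:hyp}
 \sigma_e(x)\in Z_2(X)\quad\text{and}\quad\sigma_e(x)^{2m}x^{1-m}\in Z(X)\qquad\text{for all }x\in X.
\end{equation}
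Then $X\in\cB_e\vee\cB_2$.
\end{lemma}

\begin{proof}
The hypotheses define a variety, which contains the abelian pairs. It also contains $U=U(\Q,\tau)$ for $\tau=(n-1)/(2n)$, since $\sigma_e$ acts on $U/Z(U)=\Q^2$ as multiplication by $(m-1)/(2m)$, for either value of $e$. We may assume that $X$ is free in this variety, on a totally ordered set $S$. By Lemma~\ref{lem:basic} we have $X/X^{m-1}\in\cB_e$ and $X/\gamma_3(X)\in\cB_2$. So it is enough to show that
\begin{equation*}
 X^{m-1}\cap\gamma_3(X)=1.
\end{equation*}

Put $a(x,y)=[\sigma_e(x),y]$, and let $A\le Z(X)\cap X'$ be the subgroup generated by these elements. The map $a$ is a homomorphism in each variable; for $e=-1$ use $\sigma_-(xx')=\cj{x}{\sigma_-(x')}\,\sigma_-(x)$. In particular $a(X',X)=a(X,X')=1$. We have
\begin{gather}
 (xy)^m=x^my^ma(x,y)^{-m^2},\qquad [x^{m-1},y]=a(x,y)^{2m},\label{eq:a1}\\
 a(x,x)^{m^2}=1,\qquad a(x,\psi(y))^{n^2}=a(x,y)^{\binom n2}.\label{eq:a2}
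\end{gather}
Indeed, the first formula comes from Lemma~\ref{lem:structure}(5), and the second from~\eqref{eq:hyp}. The third is the case $y=x$ of the first, and the fourth is~\eqref{eq:two} for the elements $y$ and $\sigma_e(x)$.

By~\eqref{eq:a1}, for $u,v\in X'$ the element $u^{m-1}$ is central and $(vu)^{m-1}=u^{m-1}v^{m-1}$. So $u\mapsto u^{m-1}$ is a homomorphism $X'\to Z(X)$. It is constant on $X$-conjugacy classes, so
\begin{equation}\label{eq:gamma3}
 \gamma_3(X)^{m-1}=1.
\end{equation}
Its image lies in $A$, because $[x,y^{m-1}]\in A$ and
\begin{equation*}
 [x,y]^m=(\cj{x}{y}\cdot y^{-1})^m=[x,y^m]\,a(y,y)^{m^2}=[x,y^m]=[x,y][x,y^{m-1}].
\end{equation*}

Now let $w\in X^{m-1}\cap\gamma_3(X)$. By~\eqref{eq:a1}, the $(m-1)$-th power map of $X/A$ is an antihomomorphism, so $w\in y^{m-1}A$ for some $y$. Then $y^{m-1}\in X'$. As $X/X'$ is torsion-free and $m\ne1$, we get $y\in X'$, and therefore $w\in A$.

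We pass to the module $\tilde A=A\otimes\Z[1/n]$, written additively. Note that $\tau=\binom n2/n^2$ lies in $\Z[1/n]$. By~\eqref{eq:a2}, in $\tilde A$ the bilinear map $a$ is alternating and satisfies $a(x,\psi(y))=\tau\,a(x,y)$. Since the $\psi^k(s)$ generate the group $X$, the image of $w$ in $\tilde A$ can be written as a finite sum
\begin{equation*}
 \sum_{s<t\text{ in }S}c_{st}\,a(s,t),\qquad c_{st}\in\Z[1/n].
\end{equation*}
Fix $s<t$, and consider the morphism $X\to U$ taking $s$ to $(1,0,0)$, $t$ to $(0,1,0)$, and the rest of $S$ to the identity. It maps $A$ into $Z(U)\cong\Q$, and so induces a linear map $\tilde A\to\Q$, which takes our sum to $c_{st}(m-1)/(2m)$. But it kills $w\in\gamma_3(X)$. Thus all $c_{st}$ vanish, and the order of $w$ divides a power of $n$. By~\eqref{eq:gamma3} it also divides $m-1$, so $w=1$.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
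Let $H\in\cS_n$, and suppose $H=AB$, where $A,B$ are $\psi$-invariant subgroups with $[A,B]\le Z(H)$. If $A,B\in\cJ_n$, then $H\in\cJ_n$.
\end{lemma}

\begin{proof}
Let $F$ be a free pair, let $w\in F$ be a law of $\cJ_n$, and let $f\colon F\to H$ be a morphism. We must show that $f(w)=1$. Choose morphisms $f_1\colon F\to A$ and $f_2\colon F\to B$ with $f(s)=f_1(s)f_2(s)$ for each free generator $s$. The same equality holds for all $\psi^k(s)$, so
\begin{equation*}
 f(u)=f_1(u)f_2(u)\kappa(u),\qquad\text{with }\kappa(u)\in[A,B],
\end{equation*}
for all $u\in F$. As $f_1(w)=f_2(w)=1$, we need $\kappa(w)=1$.

The commutator map $A\times B\to Z(H)$ is a homomorphism in each variable, so $[A',B]=[A,B']=1$. It follows that the restriction of $\kappa$ to $F'$ is a homomorphism, and that $\kappa(\cj{v}{u})=\kappa(u)$ for $u\in F'$ and $v\in F$. Hence $\kappa$ kills $\gamma_3(F)$. For $a,a'\in A$ and $b,b'\in B$ we have $[ab,a'b']=[a,a'][b,b'][a,b'][b,a']$, so that
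\begin{equation*}
 \kappa([u,v])=[f_1(u),f_2(v)]\,[f_2(u),f_1(v)]\qquad\text{for }u,v\in F.
\end{equation*}
Now~\eqref{eq:two} holds whenever one of $x,y$ is in $A$ and the other in $B$. So $\kappa$ also kills the elements $[u,v]^{\binom n2}[\psi(u),v]^{-n^2}$. Together with $\gamma_3(F)$, these generate the group of laws of $\cB_2$ in $F$, which contains $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It remains to show that every $H\in\cS_n$ lies in $\cJ_n$. For $n=0,1,-1$ the variety $\cS_n$ equals $\cB_0,\cB_+,\cB_-$ respectively, so let $|n|\ge2$. With the notation of Lemma~\ref{lem:structure}, define for $e=\pm1$ the $\psi$-invariant subgroups
\begin{equation}\label{eq:He}
 H_e=\{\,x\in P: xC\in\sigma_{-e}(Q)\,\}.
\end{equation}
By parts (3) and (4) of that lemma, $P=H_+H_-$ and $[H_+,H_-]\le P\cap C\le Z(H)$. If $x\in H_e$, then $\sigma_e(x)\in H_e\cap H_{-e}\le Z_2(H_e)$, and $\sigma_e(x)^{2en}x^{1-en}\in P\cap C$ by part (5). So Lemma~\ref{lem:separate} gives
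\begin{equation}\label{eq:Hein}
 H_e\in\cB_e\vee\cB_2,
\end{equation}
and Lemma~\ref{lem:glue} gives $P\in\cJ_n$. By parts (1) and (2), $c\mapsto c^n$ is a homomorphism $C\to Z(C)$. As abelian pairs lie in $\cB_2$, Lemma~\ref{lem:central} yields $C\in\cJ_n$. Finally, apply Lemma~\ref{lem:glue} to $H=PC$.
\end{proof}

\subsection{Two explicit criteria}
The law appearing in (2) below was studied by Kotlov~\cite{Kotlov}.

\begin{corollary}\label{cor:explicit}
Let $\psi$ be an endomorphism of $G$, and let $n\in\Z$.
\begin{enumerate}
\item Suppose that $|n|\ge2$, and that $T$ has no element of prime order dividing $n^3-n$. Then $n\in E$ if and only if $\psi(\gamma_3(G))\le Z(G)$ and $\psi([g^{n-1}\psi(g)^{-2n},h])\in Z(G)$ for all $g,h\in G$.
\item Suppose that every element of $G$ is a square. Then $n\in E$ if and only if $T$ satisfies the law $(xyx)^n=x^ny^nx^n$ and $\psi([g^{n-1}\psi(g)^{-2n},h^n])\in Z(G)$ for all $g,h\in G$.
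\end{enumerate}
\end{corollary}

\begin{proof}
By~\eqref{eq:transfer}, we may read the conditions as laws of $H=\bG$.

(1) The map $g\mapsto(\psi^k(g)Z(G))_{k\ge1}$ embeds $H$ in a Cartesian power of $T$, so $H$ has no element of prime order dividing $n^3-n$. If $H\in\cJ_n$, then $\gamma_3(H)$ has exponent dividing $n^3-n$, and so it is trivial. When $\gamma_3(H)=1$, the square of $[x,y]^{\binom n2}[\psi(x),y]^{-n^2}$ is the $n$-th power of $[x^{n-1}\psi(x)^{-2n},y]$, so one of these two elements is trivial exactly when the other is.

(2) The first law holds in each of the four classes $\cB_i$, and the second follows from Lemma~\ref{lem:structure}(5). Conversely, assume both, and write $x=u^2$. Then
\begin{equation*}
 (xy)^n=u(uyu)^nu^{-1}=x^n\,u^{1-n}y^nu^{n-1}=x^n\,\psi(x)^{-n}y^n\psi(x)^n.\qedhere
\end{equation*}
\end{proof}

\section{Proofs of Theorems~\ref{thm:B} and~\ref{thm:C}}\label{sec:BC}

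For a pair $H$, let $E(H)=\{n:H\in\cS_n\}$. Define $q(H)\ge0$ by requiring that $q(H)\Z$ be the set of $k$ for which $x\mapsto x^k$ is a homomorphism $H\to Z(H)$. Thus $E=E(\bG)$ and $q=q(\bG)$. It is clear from~\eqref{eq:S} that $E(H)$ contains $0$ and is invariant under translation by $q(H)$.

Let $m,n\in E(H)$, and let $C_m,C_n$ be the corresponding subgroups $C$ of Lemma~\ref{lem:structure}. By part (5) of that lemma, $x^{m(n-1)}\equiv\psi(x)^{2mn}\equiv x^{n(m-1)}$ modulo $C_nC_m$. Hence
\begin{equation}\label{eq:diff}
 x^{n-m}\in C_nC_m\qquad\text{for all }x\in H.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:B}}
Part (1) is the following lemma.

\begin{lemma}\label{lem:zero}
If $E(H)$ contains two distinct non-zero integers $m,n$, then $q(H)>0$.
\end{lemma}

\begin{proof}
If $\{m,n\}=\{1,-1\}$, then every $x=[x,\psi]\psi(x)$ is central, and $q(H)=1$. So assume $|n|\ge2$, and put $k=mn(n-m)$. Given $x\in H$, write $x^{n-m}=cd$ with $c\in C_n$ and $d\in C_m$. By Lemma~\ref{lem:structure}(1) and (2), $x^k=(c^nd^n)^m=c^{nm}d^{mn}$ is central. Let $l=2k(n^3-n)\ne0$. Both $l$ and $\binom l2$ are multiples of $k(n^3-n)$. The law
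\begin{equation*}
 (xy)^l=x^ly^l\bigl[y,x^{\binom l2}\bigr]
\end{equation*}
holds in each of the classes $\cB_i$, hence in $H\in\cS_n=\cJ_n$. So $x\mapsto x^l$ is a homomorphism $H\to Z(H)$.
\end{proof}

We say that a set of primes $\pi$ \emph{splits} a periodic group if the group is the direct product of a $\pi$-group and a $\pi'$-group. The two factors are then fully invariant.

\begin{lemma}\label{lem:split}
Let $H\in\cS_n$ have finite exponent, with $n\ne0$. Then the set $\pi$ of prime divisors of $n$ splits $H$, and the $\pi$-elements lie in $C_n$.
\end{lemma}

\begin{proof}
Take $j$ large. The $\pi'$-elements are the $n^j$-th powers, and they form a subgroup by repeated use of Lemma~\ref{lem:structure}(1). The $\pi$-elements lie in $C_n$ by Lemma~\ref{lem:structure}(3), and they form the kernel of the endomorphism $c\mapsto c^{n^j}$ of $C_n$. Both subgroups are normal in $H$, and the claim follows.
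\end{proof}

\begin{proposition}\label{prop:blocks}
Let $H$ be a pair of exponent dividing $q(H)>0$. Then $H$ is a direct product of pairs $K_1,\dots,K_t$ of pairwise coprime exponents $d_i=q(K_i)\ge3$, with $q(H)=d_1\cdots d_t$. For each $i$, either $E(K_i)=d_i\Z$, or $E(K_i)=\{0,r_i\}+d_i\Z$ with $(d_i,r_i)$ admissible.
\end{proposition}

\begin{proof}
Splitting as long as possible, write $H=K_1\times\dots\times K_t$, where the $K_i$ have pairwise coprime exponents $d_i>1$, and no set of primes splits $K_i$ into two non-trivial factors. Now $q(K_i)\mid d_i$, while $d_1\cdots d_t$ divides $q(H)=\prod_iq(K_i)$. So $q(K_i)=d_i$. In particular $K_i$ is not abelian, and $d_i\ge3$. From now on we assume $H=K_i$, and write $d=d_i$.

Let $0\ne n\in E(H)$. By Lemma~\ref{lem:split}, either $n$ is coprime to $d$, or $H=C_n$. In the second case $d\mid n$, by Lemma~\ref{lem:structure}(1) and (2). If $m,n\in E(H)$ are both coprime to $d$, then $C_m=C_n=Z(H)$, so all $(n-m)$-th powers are central by~\eqref{eq:diff}. Comparing~\eqref{eq:S} for $m$ and for $n$ gives $(xy)^n=(xy)^mx^{n-m}y^{n-m}$, so $d\mid n-m$. Thus $E(H)$ is $d\Z$, or $\{0,n\}+d\Z$ for some $n\ge2$ coprime to $d$.

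It remains to see that, in the latter case, $(d,n)$ is admissible. Here $P=H$ and $C=Z(H)$, so $H$ is the product of the subgroups $H_\pm$ of~\eqref{eq:He}. They are normal, as they contain $Z(H)\ge[H_+,H_-]$. Let $\pi_e$ be the set of primes dividing both $d$ and $n-e$. By~\eqref{eq:Hein}, $\gamma_3(H_e)$ and $H_e/Z_2(H_e)$ are $\pi_e$-groups. The first fact shows that the $\pi_e$-elements of $H_e$ form a subgroup, and the second that its $\pi_e'$-elements form a nilpotent subgroup. So $H_e$ is the direct product of a $\pi_e$-group and a nilpotent $\pi_e'$-group.

Let $\pi$ be a set of primes which, for each $e$, either contains $\pi_e$ or is disjoint from it. Then $\pi$ splits $H_+$ and $H_-$. So $H$ is a product of normal $\pi$-subgroups and normal $\pi'$-subgroups, and $\pi$ splits $H$. Suppose that $d$ is not a prime power. A prime $p\mid d$ outside $\pi_+\cup\pi_-$ would give a non-trivial splitting, with $\pi=\{p\}$. Hence $n^2\equiv1\pmod p$ for all $p\mid d$. If moreover $d$ is odd, then $\pi_+\cap\pi_-=\emptyset$, and taking $\pi=\pi_+$ we see that one of $\pi_+$, $\pi_-$ is empty.
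\end{proof}

Suppose now $q>0$. Apply Lemma~\ref{lem:central} to $\bG$ with $k=q$, to get a pair $H^*$ of exponent dividing $q$ such that
\begin{equation}\label{eq:star}
 \text{a law of all abelian pairs holds in $\bG$ if and only if it holds in $H^*$.}
\end{equation}
In particular $E(H^*)=E$ and $q(H^*)=q$. Decompose $H^*$ as in Proposition~\ref{prop:blocks}. Then $E=\bigcap_iE(K_i)$, and Theorem~\ref{thm:B}(2) follows on taking for $q_0$ the product of those $d_i$ for which $E(K_i)=d_i\Z$. The converse is proved in Section~\ref{sec:ex}.

\subsection{Proof of Theorem~\ref{thm:C}}
By Lemma~\ref{lem:law}, $\circ_m$ and $\circ_n$ are group operations if and only if $m,n\in E$. Their groups of left translations are then $N_m$ and $N_n$. We have
\begin{equation*}
 \nu_n(g)\nu_m(h)\nu_n(g)^{-1}
 =\lambda\bigl(g\cdot\cj{\psi(g)^n}{h}\cdot\cj{\psi(z)}{(g^{-1})}\bigr)\,\iota(\psi(z)),
 \qquad z=g^nh^mg^{-n}.
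\end{equation*}
By Proposition~\ref{prop:GV} and~\eqref{eq:transfer}, $(G,\circ_m,\circ_n)$ is therefore a skew brace if and only if $m,n\in E$ and $\bG$ satisfies the law
\begin{equation*}
 L_{m,n}:\qquad\bigl(x\cdot\cj{\psi(x)^n}{y}\cdot\cj{\psi(x^ny^mx^{-n})}{(x^{-1})}\bigr)^m=x^ny^mx^{-n}.
\end{equation*}

\begin{lemma}\label{lem:bi}
A pair $H$ lies in $\cS_n$ and satisfies $L_{n,0}$ if and only if it is $(n+1)$-abelian and $[[H,\psi],H^n]=1$. In this case $q(H)\mid n(n+1)$.
\end{lemma}

\begin{proof}
Let $H\in\cS_n$. By Lemma~\ref{lem:structure}(1), $L_{n,0}$ says that
\begin{equation*}
 x\,y\psi(y)^n\,x^{-1}\equiv y\psi(y)^n\pmod\Omega
\end{equation*}
for all $x,y$, that is, that $y\psi(y)^n\in C$ for all $y$. By Lemma~\ref{lem:structure}(3) and (4), this is equivalent to $[H,\psi]\le C$, that is, to $[[H,\psi],H^n]=1$. On the other hand, in any pair with $[[H,\psi],H^n]=1$ the law~\eqref{eq:S} reads $(xy)^n=y^nx^n$, or equivalently $(yx)^{n+1}=y^{n+1}x^{n+1}$. This proves the first claim.

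If the conditions hold, then $y^{n+1}\equiv y\psi(y)^n\equiv1\pmod C$, so $y^{n(n+1)}$ is central. The map $y\mapsto y^{n(n+1)}$ is the composite of a homomorphism and an antihomomorphism, and having central image it is a homomorphism.
\end{proof}

We prove (1). The law $L_{m,n}$ holds in abelian pairs. In view of~\eqref{eq:star} and Proposition~\ref{prop:blocks}, it suffices to show the following. Let $H$ be one of the factors $K_i$, or a pair with $q(H)=0$. Put $d=q(H)$, and let $m,n\in E(H)$. Then $H$ satisfies $L_{m,n}$ if and only if $d\mid m(m+1)(m-n)$.

As $H^d=1$, only the classes of $m$ and $n$ modulo $d$ matter. If $m\equiv0$, both conditions hold trivially. They also hold if $m\equiv n$, since $H$ is of the form $\bG$ by Lemma~\ref{lem:realise}, and the group $N_m$ normalises itself. In the remaining case, Proposition~\ref{prop:blocks} and Lemma~\ref{lem:zero} show that $n\equiv0$ and that $m$ is not a zero divisor in $\Z/d\Z$. The divisibility condition then means $m\equiv-1$. If $L_{m,0}$ holds, then $d\mid m(m+1)$ by Lemma~\ref{lem:bi}, so $m\equiv-1$. Conversely, if $m\equiv-1$, then $H\in\cS_{-1}$, so $[[H,\psi],H]=1$, and $L_{-1,0}$ holds by Lemma~\ref{lem:bi}. This proves (1).

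As to (2), conditions (a) and (b) are equivalent by Proposition~\ref{prop:GV} and Lemma~\ref{lem:law}. Since $\circ_0$ is the original operation, (b) says that $\bG$ lies in $\cS_n$ and satisfies $L_{n,0}$. By Lemma~\ref{lem:bi} and~\eqref{eq:transfer}, this is equivalent to (c) and implies (d). Finally, (d) implies (b), by (1) applied to $(G,\circ_n,\circ_0)$.

\section{Examples}\label{sec:ex}

\subsection{An example for Theorem~\ref{thm:A}}
Exponents other than $\pm1$ do produce new skew braces.

\begin{example}
Let $|n|\ge2$, and let $p$ be a prime not dividing $n^3-n$, so that $p\ge5$. Let $G$ be the relatively free group on two generators of exponent $p$ and class three. It has order $p^5$, and $Z(G)=\gamma_3(G)$. Choose an integer $\tau$ with $2n\tau\equiv n-1\pmod p$, and let $\psi$ be the automorphism raising both generators to the power $\tau$. Then $\bG=G/Z(G)\cong U(\Z/p\Z,\tau)$, so that $q=p$ and $E=\{0,n\}+p\Z$.

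Thus $(G,\cdot,\circ_n)$ is a skew brace. By Theorem~\ref{thm:C} it is not a bi-skew brace, so it lies in no brace block, and it does not come from any endomorphism with exponent $-1$. Nor does it come from one with exponent $1$: the map $g\mapsto\iota(\psi(g)^n)$ is not a homomorphism, as $G/Z(G)$ is not $n$-abelian.
\end{example}

\subsection{Examples for Theorem~\ref{thm:B}}
We now prove the converse in Theorem~\ref{thm:B}. By Lemma~\ref{lem:realise}, it is enough to obtain each set as $E(H)$ for a pair $H$, finite in case~(2). Recall that $E(H_1\times H_2)=E(H_1)\cap E(H_2)$.

\begin{example}
By Example~\ref{ex:U}, $E(U(\Q,1/2))=\{0\}$, and $E(U(\Q,\frac{r-1}{2r}))=\{0,r\}$ for $r\ne0$.
\end{example}

\begin{example}\label{ex:pk}
Let $p^k>1$ be a prime power, and let $p\nmid r$. There is an integer $\tau$ with $r(1-2\tau)\equiv1\pmod{p^k}$, also when $p=2$. Let $R=\Z/p^k\Z$ if $p$ is odd, and $R=\Z/2^{k-1}\Z$ if $p=2$. The condition $\binom n2=n^2\tau$ in $R$ is equivalent to $n(n(1-2\tau)-1)\equiv0\pmod{p^k}$, where the two factors are coprime. Hence $E(U(R,\tau))=\{0,r\}+p^k\Z$.
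\end{example}

\begin{example}\label{ex:adm}
Let $(d,r)$ be admissible, and let $l$ be the least prime dividing $d$. By admissibility, for every other prime $p\mid d$ there is $e_p=\pm1$ with $r\equiv e_p\pmod{pl}$. Let $W_p$ be the wreath product $(\Z/p\Z)\wr(\Z/l\Z)$, with the trivial endomorphism if $e_p=1$, and with the identity if $e_p=-1$. It has exponent $pl$, so $E(W_p)\supseteq\{0,e_p\}+pl\Z$. It is not nilpotent, so by Lemma~\ref{lem:split} each element of $E(W_p)$ is divisible by both of $p$ and $l$, or by neither.

Let $H(d,r)$ be the direct product of the $W_p$ and of the pairs of Example~\ref{ex:pk}, for all the prime powers $p^k$ exactly dividing $d$. If $n\in E(H(d,r))$, then $n\equiv0$ or $n\equiv r$ modulo each $p^k$, and the factors $W_p$ force the same alternative for all $p$. Both alternatives do occur, so $E(H(d,r))=\{0,r\}+d\Z$.
\end{example}

The set in Theorem~\ref{thm:B}(2) is now obtained from the direct product of the finite pairs $H(q_i,r_i)$, together with $H(q_0,1)\times H(q_0,-1)$ if $q_0\ge3$. This completes the proof of the theorem.

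As a consequence, we can tell exactly when the hypothesis $\psi([G,G])\le Z(G)$ is unavoidable.

\begin{corollary}
For $S\subseteq\Z$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item for all $(G,\psi)$, the inclusion $S\subseteq E$ implies $\psi([G,G])\le Z(G)$;
\item $S$ lies in no set $\{0,r\}+d\Z$, where $d$ is $4$ or an odd prime, and $\gcd(d,r)=1$.
\end{enumerate}
These conditions hold for $S=\{1,2\}$, and for any three consecutive integers.
\end{corollary}

\begin{proof}
Each set in (b) occurs as $E$, and it is not $\Z$, whereas $\psi([G,G])\le Z(G)$ gives $E=\Z$. Conversely, if $q\ne1$, then $E$ lies in such a set. In case (1) of Theorem~\ref{thm:B}, take for $d$ a large prime. In case (2), some $q_i$ is at least $3$, and so is divisible by $4$ or by an odd prime.
\end{proof}

\section{The Yang--Baxter equation and Hopf--Galois structures}\label{sec:app}

By~\cite[Theorem 3.1]{GV}, a skew brace $(G,\cdot,\circ)$ yields a non-degenerate set-theoretic solution $(g,h)\mapsto(u,v)$ of the Yang--Baxter equation, where $u=g^{-1}(g\circ h)$ and $u\circ v=g\circ h$. Solving for $v$ gives the following.

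\begin{corollary}
If the conditions of Theorem~\ref{thm:A} hold, then
\begin{equation*}
 (g,h)\mapsto\bigl(u,\ \psi(u)^{-n}u^{-1}g\,u\,\psi(u)^n\bigr),\qquad u=\psi(g)^nh\,\psi(g)^{-n},
\end{equation*}
is a non-degenerate set-theoretic solution of the Yang--Baxter equation.
\end{corollary}

By the theorem of Greither and Pareigis~\cite{GP}, the Hopf--Galois structures on a finite Galois extension with group $G$ are parametrised by the regular subgroups of $\Perm(G)$ that $\lambda(G)$ normalises. We can count those afforded by the powers of one endomorphism.

\begin{corollary}
Let $\psi$ be an endomorphism of a finite group $G$, and let $d$ be the exponent of $T$. In the notation of Theorem~\ref{thm:B}(2), let $t$ be the number of $i\ge1$ with $r_i\equiv-1\pmod{q_i}$. Then there are $d$ distinct sets $N_n$. Exactly $2^sd/q$ of them are regular subgroups, and exactly $2^td/q$ of these give Hopf--Galois structures on a Galois extension with group $G$.
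\end{corollary}

\begin{proof}
We have $q\mid d$. Moreover $N_m=N_n$ if and only if $\nu_m=\nu_n$, that is, if and only if $d\mid m-n$. The set $E$ consists of $2^s$ classes modulo $q$, and $2^t$ of them satisfy $q\mid n(n+1)$. Apply Theorems~\ref{thm:A} and~\ref{thm:C}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alperin} J.~L. Alperin, \emph{A classification of $n$-abelian groups}, Canad. J. Math. \textbf{21} (1969), 1238--1244.

\bibitem{BG} V.~G. Bardakov and V. Gubarev, \emph{Rota--Baxter operators on groups}, arXiv:2103.01848.

\bibitem{BNY} V.~G. Bardakov, M.~V. Neshchadim, and M.~K. Yadav, \emph{Symmetric skew braces and brace systems}, arXiv:2204.12247.

\bibitem{BS} S. Burris and H.~P. Sankappanavar, \emph{A course in universal algebra}, Graduate Texts in Mathematics, vol.~78, Springer, 1981.

\bibitem{CS} A. Caranti and L. Stefanello, \emph{From endomorphisms to bi-skew braces, regular subgroups, the Yang--Baxter equation, and Hopf--Galois structures}, J. Algebra \textbf{587} (2021), 462--487.

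\bibitem{CS2} A. Caranti and L. Stefanello, \emph{Brace blocks from bilinear maps and liftings of endomorphisms}, arXiv:2110.11028.

\bibitem{Childs} L.~N. Childs, \emph{Fixed-point free endomorphisms and Hopf Galois structures}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1255--1265.

\bibitem{GP} C. Greither and B. Pareigis, \emph{Hopf Galois theory for separable field extensions}, J. Algebra \textbf{106} (1987), 239--258.

\bibitem{GV} L. Guarnieri and L. Vendramin, \emph{Skew braces and the Yang--Baxter equation}, Math. Comp. \textbf{86} (2017), 2519--2534.

\bibitem{Kappe} L.-C. Kappe, \emph{On $n$-Levi groups}, Arch. Math. (Basel) \textbf{47} (1986), 198--210.

\bibitem{Koch} A. Koch, \emph{Abelian maps, bi-skew braces, and opposite pairs of Hopf--Galois structures}, arXiv:2007.08967.

\bibitem{Koch2} A. Koch, \emph{Commutator-central maps, brace blocks, and Hopf--Galois structures on Galois extensions}, arXiv:2206.07540.

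\bibitem{Kotlov} V.~M. Kotlov, \emph{Class close to the class of $n$-abelian groups}, Math. Notes \textbf{9} (1971), 24--29.

\bibitem{Levi} F.~W. Levi, \emph{Notes on group theory. I, II}, J. Indian Math. Soc. (N.S.) \textbf{8} (1944), 1--9.

\bibitem{ST} L. Stefanello and S. Trappeniers, \emph{On bi-skew braces and brace blocks}, arXiv:2205.15073.

\end{thebibliography}

\end{document}
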